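\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Desingularization of vortex rings with swirl]
{A Short Proof of the Desingularization of Vortex Rings with Swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Wan and Zhan constructed steady vortex rings with swirl that shrink to a circular filament, with prescribed circulation and far-field velocity, in a cylinder, outside a ball and in the whole space. We prove their three theorems by one short argument. The energy is maximized over nonnegative square-integrable vorticities of unit circulation, with no pointwise upper bound. Once its divergent part has been subtracted, a single inequality bounds both the stream function and the diameter of the core. The proof also gives a rate for the position of the core, and shows that the rescaled vorticity converges uniformly to a truncated Bessel function.
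\end{abstract}

\maketitle

\section{Introduction}

The velocity $\mathbf v$ and the pressure $P$ of a steady ideal fluid in three dimensions obey the Euler equations
\begin{equation}\label{euler}
(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0 .
\end{equation}
We consider axisymmetric solutions, which in cylindrical coordinates read
\[
\mathbf v=v^r(r,z)\mathbf e_r+v^\theta(r,z)\mathbf e_\theta+v^z(r,z)\mathbf e_z .
\]
Such a flow is a vortex ring with swirl if its vorticity is confined to a toroidal core in which $v^\theta\neq0$. These flows are usually found by solving the Bragg--Hawthorne equation for the Stokes stream function $\psi$,
\begin{equation}\label{BH}
\mathcal L\psi:=-\frac1r\partial_r\Big(\frac1r\partial_r\psi\Big)-\frac1{r^2}\partial_z^2\psi
=-B'(\psi)+\frac{H(\psi)H'(\psi)}{r^2},
\end{equation}
where $B=\frac12|\mathbf v|^2+P$ and $H=rv^\theta$. To desingularize a circular vortex filament is to find a family of solutions whose cores shrink to the circle.

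Without swirl, the variational theory goes back to Fraenkel and Berger \cite{FB}, and thin rings were studied variationally in \cite{FT,DV,CWWZ} and, recently, by Abe and Woo \cite{AW}. With swirl, explicit spherical vortices are due to Hicks \cite{H} and Moffatt \cite{M}. Turkington \cite{T89} found a variational principle that involves only the azimuthal vorticity. It gave him thin rings in bounded domains and in $\mathbb R^3$, where the speed of the ring is a Lagrange multiplier. Other swirling rings were constructed by Tadie \cite{Ta}, Abe \cite{A}, Ao, Liu and Wei \cite{ALW}, and Radu and Stevenson \cite{RS}.

Our subject is the result of Cao, Wan and Zhan \cite{CWZ}, who prescribed both the circulation and the speed, and treated a cylinder, the exterior of a ball and the whole space. They maximize a version of Turkington's functional under an artificial bound $\zeta\le\Lambda/\beta^2$, where $\zeta=\mathcal L\psi$ and $\beta$ is the scale of the core. They then determine in turn the limits of the inner radius, the impulse and the outer radius of the core, and show that its diameter is $O(\beta^\gamma)$ for each $\gamma<1$. This lets them prove that the artificial bound is inactive for large $\Lambda$ and sharpen the energy estimate, after which a second concentration argument gives the diameter $O(\beta)$. The shape of the core comes from the Riesz rearrangement inequality and its equality case. Cao and Zhan \cite{CZ} later treated general $B$ and $H$ in the whole space, again by imposing such a bound and then removing it.

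We give a shorter proof. We keep the functional, but maximize it over all nonnegative $L^2$ vorticities of unit circulation in a small fixed square. After a constant has been subtracted, the only term of the functional that carries a factor $\log\frac1\beta$ has a sign. Hence $\|\beta\zeta\|_{L^2}$ and the Lagrange multiplier are bounded before anything is known about concentration. The Euler--Lagrange equation then gives
\begin{equation}\label{idea}
\psi(x)+c\int\log_+\frac{|x-x'|}{\beta}\,\zeta(x')\,r'dr'dz'\le C
\end{equation}
throughout the square. This one inequality contains both the upper bound for $\psi$ and the sharp bound for the diameter, so there is no truncation to remove and no bootstrap. One comparison of energies, followed by a reflection, then gives the position and the shape of the core. No lemma of \cite{CWZ} or \cite{CZ} and no rearrangement theorem is assumed. Apart from elementary functional analysis, we use only textbook linear elliptic theory \cite{GT}.

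Several ingredients are borrowed. The functional is that of \cite{T89,CWZ}. Confining the vorticity to a bounded set and releasing it by the maximum principle is done in \cite[Section 4]{CWZ} and \cite{CZ}. Variational problems for densities of fixed mass with a convex penalty were used for the plasma problem by Berestycki and Brezis \cite{BB}. The idea that a lower bound on the multiplier confines the support is Turkington's \cite{T83}, and \eqref{idea} is a form of it. For concentration estimates derived from the energy in the time-dependent problem, see \cite{BCM,GJZ}. The passage to five dimensions in Lemma \ref{green} is due to Ni \cite{Ni}, and the reflection in Lemma \ref{shape} is the classical polarization argument \cite{BT,BS}.

Section 2 contains the equations and the statements. Section 3 gives the proof and applies it to the cylinder and the whole space. In Section 4 we check that its hypotheses also hold outside a ball.

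\section{Main results}

Points of the half-plane $\Pi=\{r>0\}$ are written $x=(r,z)$ and $x'=(r',z')$. We put $dx=dr\,dz$ and $d\nu=r\,dx$, and Lebesgue and Sobolev spaces refer to $dx$. We write $t_+=\max\{t,0\}$ and $\log_+t=(\log t)_+$. The characteristic function of $A$ is $\chi_A$, and $B_R$ is the open disc of radius $R$ about the origin of $\mathbb R^2$. The parameter $\beta>0$ is small, and
\[
\ell=\log\frac1\beta .
\]

An axisymmetric divergence-free field has the form
\begin{equation}\label{vel}
\mathbf v=\frac1r\big(-\partial_z\psi\,\mathbf e_r+\xi\,\mathbf e_\theta+\partial_r\psi\,\mathbf e_z\big),
\end{equation}
and its azimuthal vorticity is $r\zeta$, where $\zeta=\mathcal L\psi$. Its circulation is $\kappa(\zeta)=\int\zeta\,d\nu$. With $\partial(f,g)=\partial_rf\,\partial_zg-\partial_zf\,\partial_rg$, elimination of the pressure turns \eqref{euler} into
\begin{equation}\label{sys}
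\partial(\psi,\xi)=0,\qquad \partial(\zeta,\psi)+\partial\big(\xi,\xi/r^2\big)=0;
\end{equation}
see \cite{T89}. The next three definitions follow \cite{CWZ}.

\begin{definition}
We call $D=U\cap\Pi$ \emph{admissible} when the fluid domain $U\subseteq\mathbb R^3$ is
\begin{itemize}
\item[(a)] a cylinder $\{r<d\}$, $d>0$;
\item[(b)] the exterior $\{r^2+z^2>d^2\}$ of a ball, $d>0$; or
\item[(c)] the whole space.
\end{itemize}
\end{definition}

\begin{definition}
A triple $(\psi,\xi,\zeta)\in W^{2,p}_{\rm loc}(D)\times W^{1,p}_{\rm loc}(D)\times L^p_{\rm loc}(D)$, $p>2$, is a \emph{weak solution} of \eqref{sys} if, for all $\varphi\in C_0^\infty(D)$,
\begin{equation}\label{weak}
\int_D\partial(\psi,\xi)\,\varphi\,dx=0,\qquad
\int_D\Big[\zeta\,\partial(\psi,\varphi)-\frac{\partial(\xi^2,\varphi)}{2r^2}\Big]dx=0 .
\end{equation}
\end{definition}

\begin{definition}
Complete $C_0^\infty(D)$ with respect to $\langle u,v\rangle=\int_Dr^{-2}\nabla u\cdot\nabla v\,d\nu$, and call the result $H(D)$. For $\zeta\in L^2$ with compact support in $D$, let $\mathcal K\zeta\in H(D)$ be given by $\langle\mathcal K\zeta,v\rangle=\int_D\zeta v\,d\nu$ for all $v\in H(D)$.
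\end{definition}

We begin with the cylinder and the whole space.

\begin{theorem}\label{thm1}
Let $D$ be of type {\rm(a)} and $W>1/(4\pi d)$, or of type {\rm(c)} and $W>0$. Put
\[
q=\frac{Wr^2}{2},\qquad r_*=\frac1{4\pi W},\qquad x_*=(r_*,0).
\]
Fix $\alpha\ge0$. For all sufficiently small $\beta>0$, system \eqref{sys} has a weak solution $(\psi_\beta,\xi_\beta,\zeta_\beta)$ such that the following hold, with $C$ independent of $\beta$.
\begin{itemize}
\item[(i)] For $1<p<\infty$ and $0<\gamma<1$ we have $\psi_\beta\in W^{2,p}_{\rm loc}(D)\cap C^{1,\gamma}_{\rm loc}(\bar D)$, and in the cylinder $\psi_\beta\in C^{1,\gamma}(\bar D)$. Moreover, $\mathcal L\psi_\beta=\zeta_\beta$ a.e.\ in $D$.

\item[(ii)] There is a number $\mu_\beta>0$ such that
\[
\psi_\beta=\mathcal K\zeta_\beta-\ell q-\mu_\beta,\qquad
\xi_\beta=\frac{(\psi_\beta)_+}{\beta},\qquad
\zeta_\beta=\frac{(\psi_\beta)_+}{r^2\beta^2}+\frac\alpha\beta\chi_{\{\psi_\beta>0\}} .
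\]
Also, $\kappa(\zeta_\beta)=1$ and $\xi_\beta\le C/\beta$.

\item[(iii)] The core $\Omega_\beta=\supp\xi_\beta=\supp\zeta_\beta$ and the number $\mu_\beta$ satisfy
\[
\diam\Omega_\beta\le C\beta,\qquad
\sup_{x\in\Omega_\beta}|x-x_*|\le\frac C\ell,\qquad
\mu_\beta=\Big(\frac{r_*}{2\pi}-q(x_*)\Big)\ell+O(1).
\]

\item[(iv)] The field $\mathbf v_\beta$ given by \eqref{vel} is tangent to $\partial U$ and tends to $-W\ell\,\mathbf e_z$ at infinity. As $r\to0$, the components $v^r_\beta$ and $v^\theta_\beta$ tend to zero and $v^z_\beta$ has a finite limit.

\item[(v)] Extend $\zeta_\beta$ by zero to $\mathbb R^2$ and set
\begin{equation}\label{centre}
X_\beta=\frac{\int x\,\zeta_\beta\,dx}{\int\zeta_\beta\,dx},\qquad g_\beta(y)=\beta^2\zeta_\beta(X_\beta+\beta y).
\end{equation}
As $\beta\to0$, $g_\beta$ converges uniformly and in $L^2(\mathbb R^2)$ to the radially nonincreasing function
\[
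g_*(y)=\frac{J_0(|y|)}{2\pi r_*\,jJ_1(j)}\,\chi_{B_j}(y),
\]
where $J_0,J_1$ are Bessel functions and $j$ is the first positive zero of $J_0$.
\end{itemize}
\end{theorem}

Here the coefficient of $\ell$ in (iii) equals $3/(32\pi^2W)$. Outside a ball, only the background flow and the limiting radius change.

\begin{theorem}\label{thm2}
Let $D$ be of type {\rm(b)} and $0<W<1/(6\pi d)$. Put
\[
q=\frac{Wr^2}{2}\Big(1-\frac{d^3}{|x|^3}\Big),\qquad
\Gamma(t)=\frac t{2\pi}-Wt^2+\frac{Wd^3}{t}.
\]
Then $\Gamma$ has a unique maximum point $r_*$ on $[d,\infty)$. For every $\alpha\ge0$, all the conclusions of Theorem \ref{thm1} hold with this $q$ and with $x_*=(r_*,0)$.
\end{theorem}

\begin{remark}
These statements contain the three main theorems of \cite{CWZ}. There the distance from the core to the limiting circle is shown to tend to zero, and (v) says that the weak $L^2$ accumulation points of $g_\beta$ are radially nonincreasing. The denominator in \eqref{centre} is missing from the statements in \cite{CWZ}. It is clearly intended: the proof there uses $X_\beta\to x_*$, and without it the first coordinate of $X_\beta$ would always be $1$. The limit $g_*$ is the profile familiar from the plasma problem \cite{CF}.
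\end{remark}

\begin{remark}
The rate $C/\ell$ in (iii) is needed to obtain the error $O(1)$ in $\mu_\beta$, as formula \eqref{mu} below shows. This rate is not stated in \cite{CWZ}; we prove it in Lemma \ref{position}.
\end{remark}

\section{Vortex Rings in a Cylinder and in the Whole Space}

We arrange the proof of Theorem \ref{thm1} so that it applies word for word outside a ball. The first lemma collects the linear facts we need.

\begin{lemma}\label{green}
Let $D$ be admissible and let $Q\subset D$ be a closed square. There is a symmetric Lipschitz function $h$ on $Q\times Q$ with the following property. If $\zeta\in L^p$, $2\le p<\infty$, vanishes outside $Q$, then $\mathcal K\zeta\in W^{2,p}_{\rm loc}(D)\subset C(D)$, $\mathcal L\mathcal K\zeta=\zeta$ a.e., and
\begin{equation}\label{kernel}
\mathcal K\zeta(x)=\int_Q\Big(\frac{r+r'}{4\pi}\log\frac1{|x-x'|}+h(x,x')\Big)\zeta(x')\,d\nu(x'),\qquad x\in Q.
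\end{equation}
If $\zeta$ is also bounded, then $\mathcal K\zeta=0$ on $\partial D$ and $\mathcal K\zeta=r^2u$, where $u\in C^{1,\gamma}(\bar D)$ for all $\gamma\in(0,1)$ and $|u|+|\nabla u|=O(|x|^{-3})$ at infinity.
\end{lemma}

\begin{proof}
Regard $r$ as the radial variable of $\mathbb R^4$, and let $\hat U\subseteq\mathbb R^4\times\mathbb R$ be the cylinder, exterior of a ball or whole space that corresponds to $D$. We have $\mathcal L(r^2u)=-\Delta_{\mathbb R^5}u$, and an integration by parts gives $\langle r^2u,r^2u\rangle=\int_D|\nabla u|^2r^3dx$ for $u\in C_0^\infty(D)$. Since the axis has zero capacity in $\mathbb R^5$, it follows that $\mathcal K\zeta=r^2u$, where $u$ is the Dirichlet Green potential of $\zeta$ in $\hat U$.

The Green function of $\hat U$ lies between $0$ and the Newtonian kernel $(8\pi^2)^{-1}|Y-Y'|^{-3}$, and differs from that kernel by a smooth symmetric function on $\hat U\times\hat U$. Hence $u=O(|x|^{-3})$, and $u$ is bounded if $\zeta$ is. The interior and boundary $W^{2,p}$ estimates for the Laplacian \cite[Chapter 9]{GT}, applied on balls of a fixed radius, now give all the assertions except \eqref{kernel}.

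To prove \eqref{kernel}, integrate the Green function over the spheres of $\mathbb R^4$. The smooth part contributes a smooth symmetric kernel. With $\sigma=|x-x'|/(2\sqrt{rr'})$ and $t=\sin(\vartheta/2)$, the Newtonian part contributes
\[
\frac{r^2r'^2}{2\pi}\int_0^\pi\frac{\sin^2\vartheta\,d\vartheta}{\big(|x-x'|^2+4rr'\sin^2(\vartheta/2)\big)^{3/2}}
=\frac{\sqrt{rr'}}{2\pi}\int_0^1\frac{t^2\sqrt{1-t^2}}{(\sigma^2+t^2)^{3/2}}\,dt .
\]
Without the factor $\sqrt{1-t^2}$, the last integral equals
\[
\log\frac1\sigma+\log\big(1+\sqrt{1+\sigma^2}\big)-\frac1{\sqrt{1+\sigma^2}} .
\]
The error made by dropping that factor is Lipschitz in $\sigma\ge0$, because its derivative is bounded in modulus by $\int_0^13\sigma t^4(\sigma^2+t^2)^{-5/2}dt\le3$. So the kernel of $\mathcal K$ is $\frac{\sqrt{rr'}}{2\pi}\log\frac1{|x-x'|}$ plus a Lipschitz function on $Q\times Q$. We may replace $2\sqrt{rr'}$ by $r+r'$, since $(\sqrt r-\sqrt{r'})^2\log|x-x'|$ is Lipschitz there too.
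\end{proof}

Define
\[
V(x)=q(x)-q(x_*)-\frac{r-r_*}{4\pi}.
\]
From now on we use only that $D$ is admissible, that $x_*=(r_*,0)\in D$, and the following two properties.
\begin{itemize}
\item[(P1)] $q\ge0$ and $\mathcal Lq=0$ in $D$, $q$ is constant on $\partial U$, and $q(x_*)<r_*/(2\pi)$. The function $q/r^2-W/2$ is smooth on $\bar D$, and both it and its gradient are $O(|x|^{-3})$ at infinity.
\item[(P2)] There are $c>0$ and a closed square $Q\subset D$, centred at $x_*$ with sides parallel to the axes, such that one of the following holds:
\begin{itemize}
\item[$\bullet$] $D$ and $q$ are invariant under translations in $z$, and $V\ge c(r-r_*)^2$ on $Q$;
\item[$\bullet$] $V\ge c|x-x_*|^2$ on $Q$.
\end{itemize}
\end{itemize}
In the setting of Theorem \ref{thm1} we have $x_*\in D$, $q(x_*)=r_*/(8\pi)$ and $V=\frac W2(r-r_*)^2$. Thus (P1) and the first alternative of (P2) hold.

Fix $Q$ and $\alpha$. Below, $c$ and $C$ are positive constants that depend only on $D$, $W$, $Q$ and $\alpha$. We work in the class
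\[
\mathcal A=\{\zeta\in L^2(Q):\ \zeta\ge0,\ \kappa(\zeta)=1\},
\]
whose members are extended by zero. Measuring distances in units of $\beta$ in \eqref{kernel} leads to the operator
\[
T\zeta(x)=\int_Q\Big(\frac{r+r'}{4\pi}\log\frac\beta{|x-x'|}+h(x,x')\Big)\zeta(x')\,d\nu(x').
\]
For $\zeta\in\mathcal A$, formula \eqref{kernel} says that
\begin{equation}\label{split}
\mathcal K\zeta-\ell q=T\zeta-\ell V+\ell\Big(\frac1{4\pi}\int(r_*+r)\zeta\,d\nu-q(x_*)\Big)\quad\text{on }Q .
\end{equation}
We shall maximize
\[
E_\beta(\zeta)=\frac12\int\zeta\,T\zeta\,d\nu-\ell\int V\zeta\,d\nu-\frac12\int r^2(\beta\zeta-\alpha)_+^2\,d\nu
\]
over $\mathcal A$. Replacing $T$ by $\mathcal K$ and $V$ by $q$ gives the functional of \cite{CWZ}, and changes $E_\beta$ on $\mathcal A$ only by the constant $\ell\big(\frac{r_*}{4\pi}-q(x_*)\big)$.

Write $\log\frac\beta s=\log_+\frac\beta s-\log_+\frac s\beta$, and note that $\log_+(\beta/|\cdot|)$ has norm $\beta\sqrt{\pi/2}$ in $L^2(\mathbb R^2)$. Since $c\le r\le C$ on $Q$, the Cauchy--Schwarz inequality gives our basic estimate:
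\begin{equation}\label{basic}
T\zeta(x)+c\int\log_+\frac{|x-x'|}{\beta}\,\zeta(x')\,d\nu(x')\le C\big(1+\|\beta\zeta\|_{L^2}\big),
\qquad \zeta\in\mathcal A,\ x\in Q.
\end{equation}

We also need the energy of a vortex of size $\beta$. For $M\ge1$, let $\mathcal P_M$ be the set of measurable functions $f$ on $\mathbb R^2$ with $0\le f\le M\chi_{B_M}$ and $\int f\,dy=1$. For such $f$ put
\[
\zeta_{f,X}(x)=\frac1{r\beta^2}f\Big(\frac{x-X}{\beta}\Big),\qquad
I(f)=\frac1{4\pi}\iint\log\frac1{|y-y'|}\,f(y)f(y')\,dy\,dy'-\frac12\int f^2dy .
\]

\begin{lemma}\label{expansion}
Let $f\in\mathcal P_M$ and $X\in Q$, and suppose that $\zeta_{f,X}$ vanishes outside $Q$. Then $\zeta_{f,X}\in\mathcal A$ and
\[
\Big|E_\beta(\zeta_{f,X})-r_*I(f)-\tfrac12h(x_*,x_*)+\ell V(X)\Big|\le C_M\big(|X-x_*|+\beta\ell\big),
\]
where $C_M$ is independent of $f$, $X$ and $\beta$.
\end{lemma}

\begin{proof}
Substitute $x=X+\beta y$ and $x'=X+\beta y'$. Then $\zeta_{f,X}\,d\nu=f\,dy$, and
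\begin{align*}
E_\beta(\zeta_{f,X})={}&\frac12\iint\Big(\frac{r+r'}{4\pi}\log\frac1{|y-y'|}+h(x,x')\Big)f(y)f(y')\,dy\,dy'\\
&-\ell\int V(x)f(y)\,dy-\frac12\int_{\{f>0\}}r\,(f-\alpha\beta r)_+^2\,dy .
\end{align*}
Where $f(y)>0$ we have $|x-X|\le M\beta$. Hence replacing $V(x)$ by $V(X)$ costs $O(\beta\ell)$, and dropping $\alpha\beta r$ costs $O(\beta)$. Since $h$ is Lipschitz, replacing $r,r'$ by $r_*$ and $h(x,x')$ by $h(x_*,x_*)$ costs $O(|X-x_*|+\beta)$.
\end{proof}

We can now solve the variational problem, with bounds that are uniform in $\beta$.

\begin{lemma}\label{exist}
For small $\beta$, $E_\beta$ attains its maximum on $\mathcal A$. Every maximizer $\zeta$ satisfies $\|\beta\zeta\|_{L^2}\le C$ and
\begin{equation}\label{EL}
\zeta=\frac{\psi_+}{r^2\beta^2}+\frac\alpha\beta\chi_{\{\psi>0\}}\quad\text{a.e.\ in }Q,
\end{equation}
where $\psi=\mathcal K\zeta-\ell q-\mu$ and
\begin{equation}\label{mu}
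\mu=\ell\Big(\frac1{4\pi}\int(r_*+r)\zeta\,d\nu-q(x_*)\Big)+\lambda
\end{equation}
for some number $\lambda$ with $|\lambda|\le C$.
\end{lemma}

\begin{proof}
We have $V\ge0$ on $Q$, and $(t-\alpha)_+^2\ge t^2/2-\alpha^2$ for $t\ge0$. So \eqref{basic} gives
\begin{equation}\label{coercive}
E_\beta(\zeta)\le C\big(1+\|\beta\zeta\|_{L^2}\big)-c\|\beta\zeta\|_{L^2}^2,\qquad\zeta\in\mathcal A .
\end{equation}
Thus maximizing sequences are bounded in $L^2(Q)$. The set $\mathcal A$ is weakly closed. The functional $E_\beta$ is weakly upper semicontinuous, because $T$ is a Hilbert--Schmidt operator and the last two terms are concave and continuous. Therefore a maximizer exists.

Let $\zeta$ be any maximizer. Lemma \ref{expansion} with $f=\pi^{-1}\chi_{B_1}$ and $X=x_*$ shows that $E_\beta(\zeta)\ge-C$, and then \eqref{coercive} gives $\|\beta\zeta\|_{L^2}\le C$. Set
\[
\Phi=T\zeta-\ell V-\beta r^2(\beta\zeta-\alpha)_+,\qquad \lambda=\int\Phi\,\zeta\,d\nu .
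\]
Using $V\ge0$ and \eqref{basic} once more, we obtain
\[
-C\le2E_\beta(\zeta)-\int r^2(\beta\zeta)^2d\nu\le\lambda\le\sup_QT\zeta\le C .
\]
Define $\mu$ by \eqref{mu}. By \eqref{split},
\begin{equation}\label{psi}
\psi=T\zeta-\ell V-\lambda\quad\text{on }Q .
\end{equation}

Differentiating $E_\beta(\zeta+s(\tilde\zeta-\zeta))$ at $s=0^+$ gives $\int\Phi\tilde\zeta\,d\nu\le\lambda$ for all $\tilde\zeta\in\mathcal A$. Hence $\Phi\le\lambda$ a.e.\ in $Q$, and the definition of $\lambda$ forces equality a.e.\ on $\{\zeta>0\}$. In other words,
\[
\psi\le\beta r^2(\beta\zeta-\alpha)_+\quad\text{a.e.\ in $Q$, with equality where }\zeta>0 .
\]
This is \eqref{EL} on $\{\psi\ne0\}$. On $\{\psi=0\}$ the first and second derivatives of $\psi\in W^{2,2}_{\rm loc}(D)$ vanish a.e.\ \cite[Lemma 7.7]{GT}, so $\zeta=\mathcal L\psi=0$ a.e.\ there.
\end{proof}

We always take the representative of $\zeta$ for which \eqref{EL} holds everywhere in $Q$. The next lemma is the whole of the concentration argument.

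\begin{lemma}\label{key}
For every maximizer $\zeta$ we have $\psi\le C$ on $Q$. The set $S=\{x\in Q:\psi(x)\ge0\}$, which contains $\supp\zeta$, has diameter at most $C\beta$.
\end{lemma}

\begin{proof}
By \eqref{psi}, \eqref{basic} and the bounds of Lemma \ref{exist},
\[
\psi(x)+c\int\log_+\frac{|x-x'|}{\beta}\,\zeta(x')\,d\nu(x')\le C,\qquad x\in Q .
\]
So $\psi\le C$ on $Q$, and the integral is at most $C$ when $x\in S$. Let $x_1,x_2$ be distinct points of $S$. Every $x'$ is at distance at least $|x_1-x_2|/2$ from one of them, and therefore
\[
\log\frac{|x_1-x_2|}{2\beta}\le\log_+\frac{|x_1-x'|}{\beta}+\log_+\frac{|x_2-x'|}{\beta}.
\]
Integrating against the probability measure $\zeta(x')\,d\nu(x')$ gives $|x_1-x_2|\le C\beta$.
\end{proof}

Let $\zeta_\beta$ be a maximizer, with the associated $\psi_\beta$, $\mu_\beta$, $\lambda_\beta$ and $S_\beta$. Its centre $X_\beta$, defined by \eqref{centre}, lies in the convex hull of $S_\beta$. By Lemma \ref{key} and \eqref{EL} there is an $M$, independent of $\beta$ and of the maximizer, such that
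\[
\zeta_\beta=\zeta_{f_\beta,X_\beta}\quad\text{with}\quad f_\beta\in\mathcal P_M .
\]
We fix this $M$. Under the first alternative of (P2), we translate $\zeta_\beta$ in $z$ so that $X_\beta$ lies on $\{z=0\}$. For small $\beta$ the translate is still supported in $Q$. It has the same energy, so it is again a maximizer. With this choice, under either alternative,
\begin{equation}\label{quad}
V(X_\beta)\ge c|X_\beta-x_*|^2 .
\end{equation}

\begin{lemma}\label{position}
For small $\beta$ we have $|X_\beta-x_*|\le C/\ell$, and $I(f)\le I(f_\beta)+C/\ell$ for all $f\in\mathcal P_M$.
\end{lemma}

\begin{proof}
Put $\delta=|X_\beta-x_*|$. For $f\in\mathcal P_M$ we have $E_\beta(\zeta_{f,x_*})\le E_\beta(\zeta_{f_\beta,X_\beta})$. By Lemma \ref{expansion} and \eqref{quad}, this implies
\[
r_*\big(I(f)-I(f_\beta)\big)+c\,\ell\delta^2\le C(\delta+\beta\ell).
\]
The choice $f=f_\beta$ gives $c(\ell\delta)^2\le C(\ell\delta+\beta\ell^2)$, and hence $\ell\delta\le C$. The right-hand side of the display is then at most $C/\ell$, which proves the second assertion.
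\end{proof}

It remains to identify the shape of the core.

\begin{lemma}\label{shape}
As $\beta\to0$, $g_\beta\to g_*$ uniformly and in $L^2(\mathbb R^2)$.
\end{lemma}

\begin{proof}
All the $g_\beta$ vanish outside $B_M$, so it suffices to show that every sequence $\beta\to0$ has a subsequence along which $g_\beta\to g_*$ uniformly. Choose the subsequence so that $\lambda_\beta$ converges and $f_\beta\rightharpoonup f\in\mathcal P_M$ weakly in $L^2$. Write $Nf=\frac1{2\pi}\log\frac1{|\cdot|}*f$. The functions $Nf_\beta$ are uniformly Lipschitz and converge pointwise to $Nf$, hence locally uniformly.

For $y$ in a bounded set, the point $x=X_\beta+\beta y$ satisfies $|x-x_*|=O(1/\ell)$. Since $V$ is smooth and has its minimum $0$ at $x_*$, we get $\ell V(x)=O(1/\ell)$. So \eqref{psi} gives
\[
\psi_\beta(x)=r_*Nf_\beta(y)+h(x_*,x_*)-\lambda_\beta+o(1)\longrightarrow r_*w(y)
\]
locally uniformly in $y$, where $w=Nf+\text{const}$. By \eqref{EL}, $f_\beta(y)=\psi_\beta(x)_+/r+O(\beta)$. Therefore $f=w_+$ is continuous, $f_\beta\to f$ uniformly, and $g_\beta=f_\beta/r\to f/r_*$ uniformly. By Lemma \ref{position}, $f$ maximizes $I$ on $\mathcal P_M$. Since $\int y\,g_\beta\,dy=0$, we also have $\int yf\,dy=0$.

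Let $\Sigma$ be an open half-plane whose closure contains $0$, and let $\bar y$ be the reflection of $y$ in $\partial\Sigma$. Put $\phi(y)=f(y)-f(\bar y)$. Define $\tilde f(y)$ as $\max\{f(y),f(\bar y)\}$ on $\Sigma$ and as $\min\{f(y),f(\bar y)\}$ elsewhere. Then $\tilde f$ is equimeasurable with $f$, and it vanishes outside $B_M$ because $|y|\le|\bar y|$ on $\Sigma$. So $\tilde f\in\mathcal P_M$. With respect to the reflection, $f$ and $\tilde f$ have the same even part, while their odd parts on $\Sigma$ are $\phi/2$ and $|\phi|/2$. Even and odd functions are orthogonal for the logarithmic energy, and so
\[
0\ge I(\tilde f)-I(f)=\frac1{8\pi}\iint_{\Sigma\times\Sigma}\log\frac{|\bar y-y'|}{|y-y'|}\,
\Big(|\phi(y)\phi(y')|-\phi(y)\phi(y')\Big)dy\,dy' .
\]
The logarithm is positive, so $\phi$ does not change sign in $\Sigma$. Since $f$ has mass $1$ and centre $0$,
\[
\int_\Sigma\dist(y,\partial\Sigma)\,\phi(y)\,dy=\dist(0,\partial\Sigma)\ge0 .
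\]
Hence $\phi\ge0$ in $\Sigma$.

Given $y_1\ne y_2$ with $|y_1|\le|y_2|$, apply this to $\Sigma=\{y:|y-y_1|<|y-y_2|\}$. We obtain $f(y_1)\ge f(y_2)$, so $f$ is radially nonincreasing. Thus $\{f>0\}$ is a disc $B_\rho$, in which $-\Delta f=-\Delta w=f$. It follows that $f=f(0)J_0(|y|)$ in $B_\rho$ and that $\rho=j$. Finally, $1=\int f\,dy=2\pi jJ_1(j)f(0)$, so $f=r_*g_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\zeta_\beta$, $\psi_\beta$ and $\mu_\beta$ as above, and put $\xi_\beta=(\psi_\beta)_+/\beta$. Since $\zeta_\beta$ is bounded, Lemma \ref{green} and (P1) give (i). The regularity is global in the cylinder because $r$ is bounded there.

By Lemmas \ref{key} and \ref{position}, $|x-x_*|\le C/\ell$ on $S_\beta$. In particular $\psi_\beta<0$ on $\partial Q$ for small $\beta$. Moreover $\int r\zeta_\beta\,d\nu=r_*+O(1/\ell)$, so \eqref{mu} gives the expansion of $\mu_\beta$ in (iii). By (P1), $\mu_\beta>0$ for small $\beta$.

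We have $\psi_\beta\le\mathcal K\zeta_\beta-\mu_\beta$, and $\mathcal K\zeta_\beta$ vanishes on $\partial D$ and at infinity. Hence the open set $\{\psi_\beta>0\}\setminus Q$ has compact closure in $D\setminus Q$. In this set $\mathcal L\psi_\beta=0$, and $\psi_\beta=0$ on its boundary, so it is empty by the maximum principle. Therefore \eqref{EL} holds in all of $D$. Together with Lemma \ref{key}, this completes (ii) and (iii). Assertion (v) is Lemma \ref{shape}.

Next, $\nabla\xi_\beta=\beta^{-1}\chi_{\{\psi_\beta>0\}}\nabla\psi_\beta$ a.e. So $\partial(\psi_\beta,\xi_\beta)=0$, and for $\varphi\in C_0^\infty(D)$,
\[
\zeta_\beta\,\partial(\psi_\beta,\varphi)-\frac{\partial(\xi_\beta^2,\varphi)}{2r^2}
=\frac\alpha\beta\chi_{\{\psi_\beta>0\}}\,\partial(\psi_\beta,\varphi)=\alpha\,\partial(\xi_\beta,\varphi).
\]
The last expression has integral zero, by integration by parts. This proves \eqref{weak}.

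Finally, write $\psi_\beta=r^2a-\mu_\beta$, where $a=u-\ell q/r^2$ and $u$ is as in Lemma \ref{green}. Then
\[
\mathbf v_\beta=-r\partial_za\,\mathbf e_r+\frac{\xi_\beta}{r}\,\mathbf e_\theta+(2a+r\partial_ra)\,\mathbf e_z .
\]
Here $\xi_\beta$ is supported in $Q$, $a$ is $C^1$ up to $\partial D$, and $|a+W\ell/2|+|\nabla a|=O(|x|^{-3})$ at infinity. This gives the limits in (iv). The field $\mathbf v_\beta$ is tangent to $\partial U$ because $\psi_\beta$ is constant there.
\end{proof}

\section{Vortex Rings Outside a Ball}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Section 3, it suffices to show that $r_*$ is unique, that $x_*\in D$, and that (P1) and (P2) hold. We have
\[
\Gamma'(d)=\frac1{2\pi}-3Wd>0,\qquad \Gamma''(t)=-2W\Big(1-\frac{d^3}{t^3}\Big)<0\quad(t>d),
\]
and $\Gamma(t)\to-\infty$ as $t\to\infty$. So the maximum point $r_*$ is unique and $r_*>d$.

The function $q/r^2=\frac W2(1-d^3|x|^{-3})$ is harmonic in $\mathbb R^5\setminus\{0\}$, so $\mathcal Lq=0$. It is positive in $D$, vanishes on $\partial U$, and behaves as required at infinity. Also,
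\[
\frac{r_*}{2\pi}-q(x_*)\ge\frac{r_*}{2\pi}-2q(x_*)=\Gamma(r_*)\ge\Gamma(d)=\frac d{2\pi}>0 .
\]
This proves (P1).

The function $V$ is even in $z$, and $V(r,0)=\frac12(\Gamma(r_*)-\Gamma(r))$. Hence $V$, $\nabla V$ and $\partial_r\partial_zV$ vanish at $x_*$, while
\[
\partial_r^2V(x_*)=W\Big(1-\frac{d^3}{r_*^3}\Big)>0,\qquad
\partial_z^2V(x_*)=\frac{3Wd^3}{2r_*^3}>0 .
\]
So $V\ge c|x-x_*|^2$ on a small square centred at $x_*$, which is the second alternative of (P2).
\end{proof}

\end{document}
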